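\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eop}{\hfill$\square$}
\begin{document}

\title{Thermodynamic Limit of the Critical Force of Driven Flux Lines
in Disordered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the critical force of the lattice flux line of Rosso and
Krauth, driven through a Gaussian random potential by global Monte Carlo
moves, has a thermodynamic limit. In a sample of size $(L,M)$, it
converges to one positive, finite constant whenever $\ln L\ll M$ and
$\ln M\ll L$. We bound the finite-size correction and give exponential
estimates for both tails of the distribution. Both logarithmic scales are
optimal: the critical force tends to zero in narrower samples and is
strictly larger in exponentially wide ones. For manifolds of any
dimension, we show that the critical force is self-averaging and can be
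computed exactly in polynomial time.
\end{abstract}
\maketitle

Vortices in superconductors, magnetic domain walls and many other elastic
objects are held in place by impurities until the force acting on them
exceeds a threshold \cite{Blatter,Kardar}. In a finite sample this
critical force $f_c$ is a random variable. It is a maximum over all
configurations, so that rare regions compete with self-averaging, and its
behavior in large samples is a delicate matter.

Rosso and Krauth \cite{RK1,RK2} showed that all Monte Carlo rules with
global moves share the same $f_c$, and gave an algorithm which computes it
for a line. Their simulations indicated a finite limit $f_c^\infty$ at
fixed aspect ratio, and they asked for proofs of finiteness and scaling.
For continuum models, the dependence on the sample shape has since been
studied numerically \cite{Bolech} and by functional renormalization
\cite{Fedorenko}. The closest work is that of Kolton {\em et al.}
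\cite{Kolton}, who found numerically that a harmonic line of roughness
$\zeta$ has one limit for all values of $M/L^\zeta$. Rigorous work has
concerned local dynamics. It gives pinning at small force \cite{DDS},
absence of pinning at large force \cite{CDL}, and finite-size criteria for
ballistic motion \cite{BT}. None of these results shows that the critical
force of a finite sample converges.

In this paper we prove this convergence for the model of Ref.~\cite{RK1},
and find the range of sample shapes for which it holds. The model has no
statistical tilt symmetry, and its pinning forces are negatively
correlated, which rules out the FKG inequality. Our main tool is a
splicing inequality, which joins pinned lines taken from two different
realizations of the disorder. It is related to the enhancement method of
Aizenman and Grimmett \cite{AG}, and our use of it to tilt a line is
inspired by the strict monotonicity of the edge speed in oriented
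percolation \cite{Durrett}. We also use Lipschitz percolation \cite{Lip},
applied to pinning in Ref.~\cite{DDS}, the averaging trick of
Ref.~\cite{BKS}, and the idea of replacing FKG by concentration of a
threshold \cite{MRV}.

A flux line is an integer sequence with $x_{i+L}=x_i$ which obeys the
metric constraint $|x_{i+1}-x_i|\le1$. Its energy is
\begin{equation}
E(x)=\sum_{i=1}^L\Big[V(i,x_i)-fx_i+\frac c2(x_{i+1}-x_i)^2\Big],
\label{energy}
\end{equation}
with $c\ge0$. The potential has periods $L$ and $M$, and its $LM$ values
are independent standard Gaussians. We call $i$ the column and $x$ the
height, and write $F_i(x)=V(i,x+1)-V(i,x)$. Advancing the front
$p,\ldots,q$ by one step changes the energy by
\begin{equation}
\Delta_{p,q}(x)=\sum_{i=p}^q[F_i(x_i)-f]+w(x_p-x_{p-1})+w(x_q-x_{q+1}),
\label{front}
\end{equation}
where $w(-1)=-c/2$, $w(0)=c/2$ and $w(1)=+\infty$. If the whole line
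advances, the $w$ terms are absent. A line is `pinned' at $f$ if no
forward front lowers its energy. The critical force $f_c$ of
Ref.~\cite{RK1} is the largest $f$ at which some line is pinned. There are
at most $M3^L$ lines up to periodicity, so moving the whole line gives the
elementary bound
\begin{equation}
P(f_c\ge f)\le M3^Le^{-f^2L/4}\qquad(f>0).
\label{union}
\end{equation}

Our main result is the following.

\medskip\noindent{\bf Theorem 1.} {\em For each $c\ge0$ there are
constants $f_c^\infty\in(0,2\sqrt{\ln3}\,]$, $C$ and $n_0$ such that, for
all $n\ge n_0$ and $L,M\ge n^2$,}
\begin{align}
P\Big(f_c>f_c^\infty+C\frac{\ln\ln n}{\sqrt{\ln n}}\Big)&\le Me^{-L/n^2},
\label{upper}\\
P\Big(f_c<f_c^\infty-C\frac{\ln\ln n}{\sqrt{\ln n}}\Big)&\le Le^{-M/n^2}.
\label{lower}
\end{align}
{\em In particular, $f_c\to f_c^\infty$ in probability if $L,M\to\infty$
with $\ln M=o(L)$ and $\ln L=o(M)$.}
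\medskip

For $M\sim L^\gamma$ with any $\gamma>0$, we may take
$n=\lfloor\min(L,M)^{1/4}\rfloor$. Then, almost surely,
$f_c=f_c^\infty+O(\ln\ln L/\sqrt{\ln L})$. The limit thus depends neither
on the aspect ratio nor on the choice $\gamma=1$ made in Ref.~\cite{RK1}.
The two logarithmic scales, which recall the critical sponge dimensions of
percolation \cite{Sponge}, cannot be improved.

\medskip\noindent{\bf Theorem 2.} {\em Let $L\to\infty$.
(i) For every $\alpha>0$ there is $f>f_c^\infty$ such that
$P(f_c\ge f)\to1$ if $M\ge e^{\alpha L}$.
(ii) For every $f>0$ there is $\alpha>0$ such that $P(f_c\ge f)\to0$ if
$2\le M\le\alpha\ln L$.}
\medskip

The proof of Theorem 1 rests on an alternative. If a box of size $n$ is
rarely crossed by a pinned piece of line, large samples are unpinned
(Lemma 3). Otherwise, at a slightly smaller force, such pieces can be
tilted and spliced into cups (Lemmas 4--6), and the lower envelope of many
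cups pins the sample (Lemma 1). Below, $C$ denotes constants which depend
only on $c$ and may change from line to line, $n$ is large, and
$\langle\cdot\rangle$ is the disorder average.

We first fix some vocabulary. A `segment' is a path on an integer interval
$[a,b]$ which obeys the metric constraint. It is pinned if
$\Delta_{p,q}\ge0$ for all $a<p\le q<b$. A periodic line with
$\Delta_{p,q}\ge0$ for all integers $p\le q$ is pinned in the previous
sense: to treat the whole line, put $p$ at a minimum, $q=p+kL$, and let
$k\to\infty$.

For a finite family $\Gamma$ of segments, let $Y(\Gamma)$ be the largest
force at which some member is pinned. We set
$P_f(\Gamma)=P(Y(\Gamma)\ge f)$, computed for an independent Gaussian
potential on $\Z^2$. For all families used below, $Y$ is a maximum of
minima of finitely many nonconstant affine functions of $V$, by
eq.~(\ref{front}). Hence $P_f(\Gamma)$ is continuous in $f$ and, almost
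everywhere,
\begin{equation}
\sum_v|\partial_vY|\le2,
\label{grad}
\end{equation}
where $\partial_v$ is the derivative with respect to the potential at
site $v$.

A `crest' is an interior column $t$ with $x_{t\pm1}\le x_t$. There
$w(x_{t\pm1}-x_t)\le c/2$, so that for $p\le t\le q$
\begin{equation}
\Delta_{p,q}\ge\Delta_{p,t-1}+\Delta_{t+1,q}+F_t(x_t)-f-c,
\label{crest}
\end{equation}
an empty front counting as zero. A `run' is a maximal stretch of bonds
all of slope $+1$, or all of slope $-1$. Consider a run of at least $j$
bonds in a pinned line or segment, and suppose that its lowest site is not
an endpoint of the segment. Its $j$ lowest sites form a front whose $w$
terms have a nonpositive sum. On these sites, therefore,
\begin{equation}
\sum_i[F_i(x_i)-f]\ge0.
\label{run}
\end{equation}
For $j$ given sites and $f>0$, this has probability at most
$e^{-f^2j/4}$.

We start with a sufficient condition for pinning. The family of `cups'
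${\cal C}(n,r)$ consists of the segments with $-n\le a<0<b\le n$,
$0\le x_0<r$ and $x_a,x_b\ge5r$. It is nonempty only if $n>4r$.

\medskip\noindent{\bf Lemma 1.} {\em There is an absolute constant
$q_0\in(0,1)$ with the following property. If $r\le n$ and
$P_f({\cal C}(n,r))\ge1-q_0(r/n)^3$, then $P(f_c<f)\le Le^{-M/n}$ for all
$L\ge2n^2/r$ and $M\ge20n$.}
\medskip

{\em Proof.} Let $g$ be a real $L$-periodic function with slopes at most
$r/n$ in modulus. Suppose that for each multiple $i$ of $r$ in $[0,L)$,
the translate of ${\cal C}(n,r)$ by $(i,r\lfloor g_i/r\rfloor)$ has a
pinned member. Let $z$ be the pointwise minimum of these cups and of their
periodic images. Within distance $r$ of column $i$, the cup lies strictly
below $g+3r$, while its endpoints lie at or above $g+3r$. The minimum is
therefore attained only at interior points of cups, and $z$ obeys the
metric constraint.

To see that $z$ is pinned, cut any front into pieces from left to right,
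following one cup for as long as it attains the minimum. Where cup $x$
hands over to cup $x'$, between $i$ and $i+1$, we have
$(x_i-x_{i+1})+(x'_{i+1}-x'_i)\le-1$. The two corresponding $w$ terms then
have a nonpositive sum. At the two ends of the front, the $w$ terms of the
cups are at most those of $z$, because $w$ is nondecreasing. So
$\Delta_{p,q}(z)$ is at least the sum of the nonnegative costs of the
pieces.

It remains to find $g$. Put $K=\lceil n/r\rceil$ and divide the $L$
columns into arcs of length between $Kn$ and $2Kn$. Call the cell $(j,k)$
good if the translate of ${\cal C}(n,r)$ by $(i,y)$ has a pinned member
for all multiples $i$ and $y$ of $r$ with $i$ in arc $j$ and
$(k-2)n\le y\le(k+1)n$. There are at most $12K^3$ such translates, so a
cell is bad with probability at most $100q_0$. We use the rows
$3\le k\le H=\lfloor M/n\rfloor-4$. Two cells depend on disjoint sites
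unless their arcs are equal or adjacent and their rows differ by at most
$6$. If there are good cells $(j,k_j)$ with $|k_{j+1}-k_j|\le1$
cyclically, we obtain $g$ by interpolating linearly from $k_jn$ to
$k_{j+1}n$ along arc $j$.

Following Ref.~\cite{Lip}, start from row $3$ and allow the steps
$(j,k)\to(j\pm1,k-1)$ if $k>3$, and $(j,k)\to(j,k+1)$ if $(j,k)$ is bad.
If row $H+1$ is not reached, the highest cells reached in the various arcs
are the required $(j,k_j)$. Otherwise there is a self-avoiding path of
$s\ge H-2$ steps, at least half of which leave bad cells. At least $s/78$
of these cells depend on pairwise disjoint sites. The probability of
failure is thus at most $L\sum_{s\ge H-2}3^s(100q_0)^{s/78}$, which is
below $Le^{-M/n}$ for small $q_0$. \eop

\medskip
Although the pinning forces have zero mean, cups exist at small $f$ for
any stiffness.

\medskip\noindent{\bf Lemma 2.} {\em There is $f_0>0$ such that
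$P(f_c\ge f_0)\to1$ as $L=M\to\infty$.}
\medskip

{\em Proof.} By Lemma 1 and continuity in $f$, it suffices to show that
$P_0({\cal C}(n,\lfloor n/10\rfloor))\to1$. Consider the V-shaped segment
$x_i=\max(u+i,u'-i)$ on $[-n,n]$, with $u,u'$ even. Every allowed front
contains its tip. It is therefore pinned at $f=0$ if $F\ge c$ at the tip
and if, along each arm, all partial sums of $F$ starting next to the tip
are nonnegative.

Let $m=\lfloor n^{2/5}\rfloor$. Call $u$ good if the partial sums along
the right arm, started at $i=m+1$, stay above $-\sqrt m$, and likewise for
$u'$ on the left. By the Brownian reflection principle, this has
probability at least $\sqrt{m/n}/C$. These events are independent for
different even $u$. With probability tending to one, each interval
$[10jm,10jm+m]$, $0\le j<n/(200m)$, thus contains a good $u$ and a good
$u'$. Fix such a pair for each $j$. The resulting segments are cups, with
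tips at $|i|\le m/2$.

Such a cup is pinned if $F\ge c$ at the tip and if, within $|i|\le m$,
the partial sums on each arm stay nonnegative and end above $\sqrt m$. A
symmetric Gaussian walk stays nonnegative for $k$ steps with probability
$4^{-k}\binom{2k}{k}$, and increasing events of its independent steps are
positively correlated \cite{Feller}. So each cup succeeds with probability
at least $1/(Cm)$. The central parts involve disjoint sites, none of which
has been examined before. Since $n/m^2\to\infty$, one of them succeeds
with probability tending to one. \eop

\medskip
We now define
\begin{equation}
f_c^\infty=\sup\{f:\ P(f_c\ge f)\to1\mbox{ as }L=M\to\infty\}.
\label{def}
\end{equation}
By Lemma 2 and eq.~(\ref{union}),
$f_0\le f_c^\infty\le2\sqrt{\ln3}<3$. In Lemmas 3--6 we assume
$f_0/4\le f\le3$, and all estimates are uniform in this range.

Put $\ell=\lceil\ln^2n\rceil$, and call a segment `tame' if all its runs
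have fewer than $\ell$ bonds. A stretch without crests has slopes
$-1,\ldots,-1,+1,\ldots,+1$, with at most one $0$ in between. A tame
segment therefore has a crest among any $2\ell$ consecutive interior
columns. Let $\pi_n(f)$ be $P_f$ for the family of tame segments on
$[0,n]$ with $0\le x_0<n$, and set $p_0=10^{-4}$.

\medskip\noindent{\bf Lemma 3.} {\em If $\pi_n(f)\le p_0$, then
$P(f_c\ge f)\le Me^{-L/n^2}$ for $L,M\ge n^2$.}
\medskip

{\em Proof.} Let $k=\lfloor L/n\rfloor$. To a pinned line with
$0\le x_0<M$ associate its skeleton $\lfloor x_{jn}/n\rfloor$,
$0\le j\le k$. There are at most $M3^k$ skeletons. Each confines the line
to $k+1$ boxes of height $3n$ and width at most $n$, occupying disjoint
columns. Fix a skeleton. The probability that it carries a pinned line
which is tame on at least half of the $k$ blocks $[jn,(j+1)n]$ is at most
$2^kp_0^{k/2}$, by independence.

For any other pinned line with this skeleton, choose in each non-tame
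block a run which has at least $\ell$ bonds in that block. The distinct
runs chosen have at least $k\ell/2$ bonds in total. At most three of them
meet any box: its own, and one entering from each side. Let $D_j\ge0$ be
the maximum of $\sum(F-f/2)$ over the straight diagonal paths in box $j$,
including the empty one. Applying eq.~(\ref{run}) to the chosen runs gives
$3\sum_jD_j\ge fk\ell/4$. The $D_j$ are independent, and
$\langle e^{fD_j/2}\rangle\le7n^3$ because
$\langle e^{f(F-f/2)/2}\rangle=1$. Altogether,
\[
P(f_c\ge f)\le M3^k\Big[2^kp_0^{k/2}+(7n^3)^{k+1}e^{-f^2k\ell/24}\Big]
\le2M(0.06)^k,
\]
which implies the claim. \eop

\medskip
We turn to the splicing inequality. Let $V$ and $V'$ each be an
independent Gaussian potential on $\Z^2$. They may be coupled within a
column, but the pairs $(V(i,\cdot),V'(i,\cdot))$ must be independent for
different $i$. Call $t$ a `joint' for $\Gamma$ if there are segments $x$,
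pinned in $V$, and $x'$, pinned in $V'$, such that
\begin{itemize}
\item both have a crest at $t$, and $x'_t-x_t\in\{0,1\}$;
\item the segment $z$ equal to $x$ for $i\le t$ and to $x'$ for $i>t$
belongs to $\Gamma$.
\end{itemize}

\noindent{\bf Lemma 4.} {\em There are functions $I_t(f)\ge0$, depending
only on $\Gamma$, such that for every interval $T$ of columns}
\begin{gather}
P(T\mbox{ contains a joint})\le P_f(\Gamma)+C\sum_{t\in T}I_t(f),
\label{splice}\\
\int_f^\infty\sum_tI_t(f')\,df'\le CP_f(\Gamma).
\label{russo}
\end{gather}

{\em Proof.} Let $V^t$ agree with $V$ for $i\le t$ and with $V'$ for
$i>t$. Let $A_t$ be the event that $\Gamma$ has a member pinned in $V^t$,
so that $P(A_t)=P_f(\Gamma)$. Given all columns other than $t$, the events
$A_t$ and $A_{t-1}$ have the same conditional probability $G_t$. With
$I_t=\langle G_t(1-G_t)\rangle$, we get
\[
P(A_t\setminus A_{t-1})\le\langle\min(G_t,1-G_t)\rangle\le2I_t.
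\]

Suppose that $t$ is a joint. The path $z$ obeys the metric constraint. In
$V^t$, its fronts to the left of $t$ cost as much as those of $x$, and its
fronts to the right cost at least as much as those of $x'$. A front
containing $t$ satisfies eq.~(\ref{crest}), with $\Delta_{p,t-1}$
evaluated for $x$ and $\Delta_{t+1,q}$ for $x'$. Thus $z$ is pinned
whenever column $t$ is replaced by one with $F_t(z_t)\ge f+c$. It follows
that $G_t\ge\kappa$, where $\kappa=P(F\ge3+c)>0$. The probability that $t$
is a joint while $A_t$ fails is then at most
$\langle(1-G_t){\bf 1}_{G_t\ge\kappa}\rangle\le I_t/\kappa$. Summing this
bound and the previous one over $T$ proves eq.~(\ref{splice}).

Next, $2I_t(f')$ is the probability that resampling column $t$ moves
$Y(\Gamma)$ across $f'$. Its integral over $f'\ge f$ is the mean absolute
change of $\psi=(Y-f)_+$ under this resampling. For independent standard
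Gaussians $\xi,\xi'$, with distribution function $\Phi$, any Lipschitz
function $u$ satisfies
\[
\langle|u(\xi)-u(\xi')|\rangle\le2\int|u'|\,\Phi(1-\Phi)
\le C\langle|u'(\xi)|\rangle.
\]
Resample the sites of the column one at a time and sum over $t$. The left
side of eq.~(\ref{russo}) is then at most
$C\sum_v\langle|\partial_v\psi|\rangle$, and eq.~(\ref{grad}) concludes
the proof. \eop

\medskip
Splicing will produce cups with a small probability only. The next
statement amplifies it.

\medskip\noindent{\bf Lemma 5.} {\em Let $J$ be a large integer and
$J^{-1/4}\le p\le1/2$. Suppose that $P_f(\Gamma)\ge p$. Then, with
probability at least $1-p$, one of the vertical translates $\Gamma+y$,
$|y|<4J$, has a member pinned at $f-C\ln(1/p)/\sqrt{\ln J}$.}
\medskip

{\em Proof.} We use Talagrand's inequality \cite{Tal}: with an absolute
constant $C_0$, every Lipschitz function $\psi$ of finitely many
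independent standard Gaussians obeys
\[
{\rm Var}\,\psi\le C_0\sum_v\frac{\|\partial_v\psi\|_2^2}
{1+\ln(\|\partial_v\psi\|_2/\|\partial_v\psi\|_1)}.
\]
Suppose that $\sum_v|\partial_v\psi|\le2$ and
$\langle|\partial_v\psi|\rangle\le2/J$ for all $v$. Separating the terms
according to whether the ratio of norms exceeds $J^{1/4}$, we find
\begin{equation}
{\rm Var}\,\psi\le\frac{16C_0}{\ln J}\,P(\nabla\psi\ne0)
+\frac{4C_0}{\sqrt J}.
\label{var}
\end{equation}
Let $g$ satisfy the same two hypotheses, and let $\mu$ be its median.
Apply eq.~(\ref{var}) to $\psi=\min\{(g-a)_+,\delta\}$, with $a\ge\mu$ and
$\delta^2=32C_0/\ln J$. Since
${\rm Var}\,\psi\ge\delta^2P(g\ge a+\delta)/2$, we obtain
\[
2P(g\ge a+\delta)\le P(g\ge a)+J^{-1/2}\ln J.
\]
Iterating this, and doing the same for $-g$, gives
\begin{equation}
P(|g-\mu|\ge\eta)<p,\qquad\eta=C\ln(1/p)/\sqrt{\ln J}.
\label{conc}
\end{equation}

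Now let $Y_y$ be $Y(\Gamma+y)$ truncated to the interval $[f-5\eta,f]$,
and put
\[
g_j=\max_{y\in\Z}\big[Y_y-\eta|y-j|/J\big],\qquad
g=\frac1J\sum_{j=0}^{J-1}g_j.
\]
Only $|y-j|\le5J$ matters in the maximum, and $|g-g_0|\le\eta$. The $g_j$
obey eq.~(\ref{grad}) and are translates of each other, so $g$ satisfies
both hypotheses. With probability at least $p$ we have $g_0=f$, and
eq.~(\ref{conc}) forces $\mu>f-2\eta$. Hence $g_0>f-4\eta$ with
probability at least $1-p$. In that case $Y(\Gamma+y)>f-4\eta$ for some
$|y|<4J$. \eop

\medskip
We can now treat the second half of the alternative.

\medskip\noindent{\bf Lemma 6.} {\em If $f\ge f_0/2$ and $\pi_n(f)>p_0$,
then $P(f_c<f-\epsilon_n)\le Le^{-M/n^2}$ for $L,M\ge n^2$, where
$\epsilon_n=C\ln\ln n/\sqrt{\ln n}$.}
\medskip

{\em Proof.} We first tilt the segments. Let $\Gamma_y$ contain the
segments on $[0,n]$ with $0\le x_0<n$ and $x_n-x_0\ge y$, whose first
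$\ell$ slopes are not all $+1$ and whose last $\ell$ slopes are not all
$-1$. By eq.~(\ref{run}), all its pinned members are tame, except with
probability $6n^2e^{-f^2\ell/4}\le n^{-3}$. A tame segment with
$0\le x_0<n$ either lies in $\Gamma_0$, or has its mirror image under
$i\to n-i$ in $\Gamma_0\cup(\Gamma_0-n)$. So $P_f(\Gamma_0)\ge p_0/3$.

Apply Lemma 4 to $\Gamma_{y+1}$ with $V'(i,x)=V(i,x-1)$. If
$x\in\Gamma_y$ is pinned in $V$, then $x'=x+1$ is pinned in $V'$, and
every crest $t\ge\ell$ of $x$ is a joint. Average eq.~(\ref{splice}) over
at least $n/(3\ell)$ disjoint intervals of $2\ell$ columns in
$[\ell,n-1]$. For $f'\in[f-1/\ell,f]$, this gives
\[
P_{f'}(\Gamma_y)\le P_{f'}(\Gamma_{y+1})+\frac{C\ell}{n}\sum_tI_t(f')
+n^{-3},
\]
where $I_t$ refers to $\Gamma_{y+1}$. We sum over
$0\le y<h=2\lfloor n/\ell^3\rfloor$, average over $f'$, and use
eq.~(\ref{russo}):
\begin{equation}
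P_{f-1/\ell}(\Gamma_h)\ge\frac{p_0}{3}-\frac{Ch\ell^2}{n}-n^{-2}
=\frac{p_0}{3}-o(1).
\label{tilt}
\end{equation}

Next we splice a falling segment to a rising one. Take independent
potentials $V$ and $V''$, at force $f-1/\ell$. By eq.~(\ref{tilt}), with
probability at least $(p_0/4)^2$ there are tame pinned segments $x$ in $V$
and $x''$ in $V''$, both in $[0,n]\times[-n,2n]$, with $x_n\le x_0-h$ and
$x''_n\ge x''_0+h$. Let $\sigma$ be the polygonal graph of $x$ from its
last visit to height $x_0-h/2$ onwards. Let $\sigma''$ be that of $x''$ up
to its first visit to height $x''_n-h/2$.

The chord $u$ of $\sigma$ points down and to the right, and the chord
$u''$ of $\sigma''$ points up and to the right. All four components have
modulus at least $h/2$, so $|u\times u''|\ge h^2/2$. With both curves
parametrized by $[0,1]$, the map $(s,s'')\mapsto\sigma(s)-\sigma''(s'')$
induces a map from the torus to $\mathbb{R}^2/(\Z u+\Z u'')$. It is
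homotopic to an affine homeomorphism, and hence onto. The set
$\sigma-\sigma''$ therefore has area at least $h^2/2$. Every point of
either curve is within $C\ell$ of a crest on that curve. Consequently, at
least $h^2/(C\ell^2)$ integer translations in $[-3n,3n]^2$ carry a crest
of $\sigma''$ onto a crest of $\sigma$.

By averaging, one fixed translation does so with probability at least
$1/(C\ell^8)$. Let $V'$ be this translate of $V''$. Let $\Gamma$ consist
of the segments on intervals $[0,b]$, $b\le2n$, which have a point in
$[0,n]\times[-n,2n]$ lying at least $h/2$ below both endpoints. We have
shown that $\Gamma$ has a joint with probability at least $1/(C\ell^8)$,
at force $f-1/\ell$ and so at all smaller forces. Integrating
eq.~(\ref{splice}) over $[f-2/\ell,f-1/\ell]$ and using eq.~(\ref{russo})
yields
\begin{equation}
P_{f-2/\ell}(\Gamma)\ge1/(C\ell^9).
\label{valley}
\end{equation}

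It remains to amplify. Set $r=\lfloor h/12\rfloor$ and
$J=\lfloor r/10\rfloor$. Let $\Gamma'$ contain the segments with
$-2n\le a<0<b\le2n$, $4J\le x_0<5J$ and $x_a,x_b\ge x_0+5r$. Given a
member of $\Gamma$, round the column of its low point to a multiple of
$r$, and round its height in that column down to a multiple of $J$. This
shows that $\Gamma$ is covered by $C\ell^6$ translates of $\Gamma'$. Hence
$P_{f-2/\ell}(\Gamma')\ge\ell^{-16}$. The translates $\Gamma'+y$ with
$|y|<4J$ all lie in ${\cal C}(2n,r)$. Lemma 5 with $p=\ell^{-16}$ gives
\[
P_{f-\epsilon_n}({\cal C}(2n,r))\ge1-\ell^{-16}.
\]
As $(r/2n)^3\ge1/(C\ell^9)$, Lemma 1 applies and proves the claim. \eop

\medskip
{\em Proof of Theorem 1.} At $f=f_c^\infty+2\epsilon_n$, the conclusion of
Lemma 6 would contradict eq.~(\ref{def}). So $\pi_n(f)\le p_0$, and Lemma
3 gives eq.~(\ref{upper}). At $f=f_c^\infty-\epsilon_n$, the conclusion of
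Lemma 3 would contradict eq.~(\ref{def}). So $\pi_n(f)>p_0$, and Lemma 6
gives eq.~(\ref{lower}). \eop

\medskip
{\em Proof of Theorem 2.} (i) Fix a large $n$. By Lemma 3, $\pi_n>p_0$ on
$[f_0/2,f_c^\infty)$. By continuity, $\pi_n(f)\ge p_0/2$ for some
$f\in(f_c^\infty,3)$. Cut a tame pinned segment at its first and last
crests, for which there are at most $Cn^4$ pairs of positions. Then there
are $b\in[n/2,n]$ and $y$ such that, with probability at least $1/(Cn^4)$,
a pinned segment joins $(0,0)$ to $(b,y)$ with $x_1\le x_0$ and
$x_{b-1}\le x_b$. The mirror event, in which the height returns from $y$
to $0$, has the same probability.

Require these two events alternately around the sample, and close the line
by a flat piece of fewer than $2n$ bonds. Require also $F\ge f+c$ at all
junctions and on the flat piece. All these sites are crests, so the line
is pinned by eq.~(\ref{crest}). The requirements concern disjoint columns
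and hold with probability at least $(Cn^4)^{-2L/n}C^{-n}$. This exceeds
$e^{-\alpha L/2}$ if first $n$, then $L$, is large. The construction uses
a strip of height $2n+2$, and the sample contains
$\lfloor M/(2n+2)\rfloor$ independent strips.

(ii) Fix an integer $k>2c/f$ and let $R=\lceil\ln^2L\rceil$. By
eq.~(\ref{run}), with probability tending to one no pinned line has a run
of $R$ or more bonds. Call an interval $[p,q]$ of $k$ columns slippery if
$|F|\le f/2$ everywhere in these columns and if, for all $x$ and
$1\le j\le R$,
\[
\Big|\sum_{i=1}^jF_{p-i}(x-i)\Big|\le fj,\qquad
\Big|\sum_{i=1}^jF_{q+i}(x-i)\Big|\le fj.
\]
For jointly Gaussian centered variables, \v Sid\'ak's inequality
\cite{Sidak} states that
$P(|Z_s|\le z_s\ \forall s)\ge\prod_sP(|Z_s|\le z_s)$. An interval is thus
slippery with probability at least $\beta^M$. Here $\beta>0$ depends only
on $f$ and $c$, since the product over $j$ converges. There are
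$\lfloor L/(k+2R)\rfloor$ independent candidates. If
$\beta^M\ge L^{-1/2}$, one of them is slippery with probability tending to
one. Given a pinned line, extend that interval on each side for as long as
the line strictly descends outwards. This takes fewer than $R$ steps, and
the resulting front has $\Delta\le c-kf/2<0$, a contradiction. \eop

\medskip
We end with manifolds of internal dimension $d$. These have $N=L^d$ sites
on a torus, with the metric constraint and the elastic term of
eq.~(\ref{energy}) on every nearest-neighbor bond. The number of fronts is
now exponential, which is why the variant Monte Carlo algorithm was
considered practical only for $d=1$ \cite{RK1,RK2}. Minimum cuts remove
this obstacle. They are familiar from ground-state computations
\cite{Mid95} and from unit-step descent for convex energies \cite{KS}. We
combine them with the no-passing rule \cite{Mid92,RK2}.

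\medskip\noindent{\bf Theorem 3.} {\em In every dimension,
$P(f_c\ge f)\le M3^Ne^{-f^2N/4}$ for $f>0$, and
${\rm Var}\,f_c\le C/\ln(NM)$. The critical force and a critical manifold
can be found exactly with at most $N^2(M+dL)$ minimum-cut computations on
graphs with $N+2$ vertices.}
\medskip

{\em Proof.} Let $E_0$ be the energy at $f=0$, taken infinite when the
constraint fails. Then $f_c=\max_x\lambda(x)$, where
\[
\lambda(x)=\min_{A\ne\emptyset}D(A)/|A|,\qquad
D(A)=E_0(x+{\bf 1}_A)-E_0(x).
\]
The tail bound follows as eq.~(\ref{union}) did. The function $f_c$ obeys
eq.~(\ref{grad}) and is invariant under the $NM$ translations of the
sample. So eq.~(\ref{var}) with $J=NM$ bounds its variance.

The algorithm starts at $x=0$ and repeatedly advances a set $A$ which
attains $\lambda(x)$. Let $x^c$ be a critical manifold with
$0\le\min x^c<M$. Suppose that $x\le x^c$, and let
$B=\{i\in A:x_i=x^c_i\}$. Convexity of the bond energy gives
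\[
E_0(x+{\bf 1}_{A\setminus B})+E_0(x^c+{\bf 1}_B)
\le E_0(x+{\bf 1}_A)+E_0(x^c).
\]
Hence $\lambda(x)|A\setminus B|+f_c|B|\le\lambda(x)|A|$. As long as
$\lambda(x)<f_c$, the set $B$ is empty and the manifold does not pass
$x^c$. Since $\sum_ix^c_i<N(M+dL)$, the largest $\lambda(x)$ met in the
first $N(M+dL)$ steps is $f_c$.

To find $A$, write $a_i={\bf 1}_A(i)$. A flat bond contributes
$(c/2)|a_i-a_j|$ to $D(A)$. A bond with $x_i=x_j+1$ contributes
$(c/2)(a_i-a_j)$ if $a_i\le a_j$, and $+\infty$ otherwise. For any
$\lambda$, the function $D(A)-\lambda|A|$ is thus a sum of linear terms
and of terms $u_{ij}a_i(1-a_j)$ with $u_{ij}\in[0,\infty]$. Such a
function is minimized by one minimum cut \cite{PR}. We now use
Dinkelbach's iteration \cite{Dink}. Begin with the full set $A$, put
$\lambda=D(A)/|A|$, and replace $A$ by a minimizer of
$D(\cdot)-\lambda|\cdot|$, until the minimum is zero. Each replacement
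lowers $\lambda$. Comparing two successive minimizers at their two values
of $\lambda$ shows that it also lowers $|A|$. At most $N$ cuts are
therefore needed per step. \eop

\medskip
In conclusion, the critical force which Ref.~\cite{RK1} estimated by
extrapolation exists as a true thermodynamic limit. It is positive for
every elastic constant, and it is the same for all samples between the
logarithmically narrow and the exponentially wide. Global moves also
remain computationally tractable in every dimension.

Several questions are left open. Our bound on the finite-size correction
is logarithmic, whereas a power law is expected \cite{Bolech,Kolton}. We
have not determined the limit on the borderline $M\propto\ln L$. Finally,
the splicing argument uses the metric constraint and the fact that one
column cuts a line in two. We have not proved convergence of $f_c$ for
$d\ge2$, or for a line without the constraint.

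\end{document}
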